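\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\es}{\,\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}

\title[Killing forms with twistor derivative]{Killing Forms and Conformal Vector Fields with Twistor Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

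\begin{abstract}
We classify the compact Riemannian $n$--manifolds carrying a non--parallel Killing $p$--form whose exterior derivative is a twistor form, for all $1\le p\le n-3$, and we show that this range is sharp. We also classify, for all $n\ge3$, the compact manifolds carrying a conformal vector field whose exterior derivative is a non--zero twistor form. Both questions were raised by A.~Moroianu, who treated Killing vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Killing forms, which go back to Yano \cite{yano}, are the differential forms with totally skew--symmetric covariant derivative. Twistor forms are their conformally invariant counterpart. In degree one, these two notions reduce to Killing and conformal vector fields. The best understood examples in higher degree are the \emph{special} Killing forms, which Semmelmann \cite{uwe} classified by relating them to parallel forms on the metric cone. They live on round spheres and on Sasakian, nearly K\"ahler and nearly parallel $G_2$--manifolds, and their exterior derivatives are again twistor forms.

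Moroianu \cite{mor} studied this last property for Killing vector fields. He showed that on compact manifolds of dimension $n>3$ it leads to space forms, Sasakian manifolds, warped mapping tori and Riemannian joins \cite[Theorem 8.9]{mor}. He then asked for the corresponding classification for conformal vector fields, and for Killing or twistor forms of degree $2\le p\le n-2$.

We solve the first problem in all dimensions $n\ge3$ (Theorem \ref{main2}). Besides Killing fields and the conformal fields of round spheres, there are exactly three families of non--closed solutions, each depending on arbitrary functions. We solve the second problem for Killing forms of every degree $p\le n-3$ (Theorem \ref{main1}): up to a covering, a non--parallel solution is special, or comes from the volume form of the fibres of a warped product over a sphere of revolution, or from the volume form of $S^p$ on a Riemannian join $S^{n-p-1}*S^p$. We also settle the case of Killing fields in dimension $3$, where one more family appears.

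The degree $p=n-2\ge2$ is of a different nature. The decomposable solutions are still the warped products and joins above, but for all other Killing forms the condition holds automatically. This phenomenon was found by Krtou\v s, Frolov and Kubiz\v n\'ak \cite{kfk} and by Houri, Oota and Yasui \cite{hoy} in their local study of Kerr--NUT type metrics. In dimension $4$ it was investigated by Gauduchon and Moroianu \cite{gm}, see also Dixon \cite{dix}. We do not list the compact manifolds arising in this way, and we do not classify twistor forms of degree $p\ge2$ which are not Killing.

After the preliminaries of Section 2, we show in Section 3 that a curvature identity satisfied by a solution $\psi$ forces $\delta d\psi$ to be collinear with $\psi$. This is the main new step. It is used in Section 4 to extend the local dichotomy of \cite{mor} to all degrees $p\le n-3$. Its two branches are examined in Sections 5 and 6, the degree $n-2$ in Section 7, and conformal vector fields in Section 8. The classification theorems are in Section 9.

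\section{Preliminaries}

Throughout, $(M^n,g)$ is a connected Riemannian manifold with $n\ge3$. We use the metric to identify vectors with $1$--forms, and $2$--forms with skew--symmetric endomorphisms by $\omega(X)=X\es\omega$. We write $\{e_i\}$ for an orthonormal frame and sum over repeated frame indices. An element $\omega\in\Lambda^2=\so(n)$ acts on forms by $\omega\cdot\alpha=\omega(e_i)\wedge e_i\es\alpha$. The curvature operator is the symmetric endomorphism of $\Lambda^2$ given by $\cR(X\wedge Y)=\n^2_{Y,X}-\n^2_{X,Y}$.

\begin{ede}
A $p$--form $\psi$ is a \emph{twistor form} if
$$\n_X\psi=\tfrac1{p+1}X\es d\psi-\tfrac1{n-p+1}X\wedge\delta\psi\qquad\forall\,X\in TM,$$
and a \emph{Killing form} if moreover $\delta\psi=0$. We say that $\psi$ has \emph{twistor derivative} if $d\psi$ is a twistor form.
\end{ede}

We use three facts from \cite{uwe}. The Hodge operator exchanges Killing forms and closed twistor forms. A $p$--form $\psi$ is a twistor form for $g$ if and only if $\sigma^{-p-1}\psi$ is a twistor form for $\sigma^{-2}g$. Finally, if $\psi$ is a Killing form of positive degree, then $(\psi,d\psi)$ is parallel for a linear connection. Hence, unless $\psi\equiv0$, the forms $\psi$ and $d\psi$ have no common zero, and the zero set of $\psi$ is nowhere dense.

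Every $n$--form is a twistor form, so we always assume $1\le p\le n-2$. A Killing $p$--form with twistor derivative is a solution of
\begin{equation}\label{sys}
\n_X\psi=X\es u,\qquad \n_Xu=-X\wedge\eta,
\end{equation}
where $u=\frac1{p+1}d\psi$ and $\eta=\frac1{n-p}\delta u$. If $\psi$ is not parallel, then neither $(\psi,u)$ nor $(u,\eta)$ has a zero, by the facts above. Differentiating \eqref{sys} and skew--symmetrizing gives, for all $\omega\in\Lambda^2$,
\begin{align}
\cR(\omega)\cdot\psi&=\omega\cdot\eta,\label{c1}\\
\cR(\omega)\cdot u&=\omega(e_i)\wedge\n_{e_i}\eta.\label{c2}
\end{align}
Formula \eqref{c2} only uses the second equation of \eqref{sys}.

We call a smooth function on $[0,l]$ \emph{even} (respectively \emph{odd}) at an end point if all its derivatives of odd (respectively even) order vanish there.

\begin{ede}
Let $q\ge2$, and let $b$ be a smooth function on $[0,l]$, even at both ends, with $b'\ne0$ on $(0,l)$ and $b''(0)=-b''(l)\ne0$. The sphere $N=S^q$ with the smooth metric
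$$g_N=ds^2+\big(b'(s)/b''(0)\big)^2g_{S^{q-1}}$$
is the \emph{sphere of revolution with height function $b$}.
\end{ede}

The height function satisfies $\Hess b=b''g_N$. Conversely, a theorem of Tashiro \cite{tas} states that if a complete connected manifold of dimension at least $2$ carries a non--constant function with at least two critical points, whose Hessian is pointwise proportional to the metric, then it is a sphere of revolution with this height function.

\section{Forms and the curvature operator}

In this section we study \eqref{c1} at one point. Let $\fg=\so(n)$, let $V$ be an orthogonal representation of $\fg$, and let $\cR$ be a symmetric endomorphism of $\fg$. Suppose that $\psi,\eta\in V$ satisfy
\begin{equation}\label{alg}
\cR(A)\psi=A\eta\qquad\forall\,A\in\fg.
\end{equation}
Let $\fh$ be the stabilizer of $\psi$ and $\fm=\fh^\perp$.

\begin{elem}\label{basic}
We have $\eta\perp\fg\psi$ and $\fh\eta=0$, and $\cR$ preserves $\fh$ and $\fm$.
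\end{elem}

\begin{proof}
First, $\la A\psi,\eta\ra=-\la\psi,\cR(A)\psi\ra=0$. Since $\fh$ preserves $(\fg\psi)^\perp$, we get $\fh\eta\subset\fg\psi\cap(\fg\psi)^\perp=0$. Thus $\cR(\fh)\subset\fh$, and $\cR(\fm)\subset\fm$ by symmetry.
\end{proof}

Define a skew--symmetric map $\mu:V\times V\to\fg$ by $\la\mu(x,y),A\ra=\la Ax,y\ra$, and a $\fg$--invariant $4$--form on $V$ by
$$\Omega(x,y,z,w)=\la\mu(x,y),\mu(z,w)\ra-\la\mu(x,z),\mu(y,w)\ra+\la\mu(x,w),\mu(y,z)\ra.$$
This form is the obstruction for $V$ to be the isotropy representation of a symmetric space, cf.\ Kostant \cite{kos}. On the other hand, \eqref{alg} implies that $\eta$ extends to a parallel normal field along the orbit of $\psi$. The next statement was therefore suggested by the rank rigidity theorem of Olmos \cite{olm}, although its proof uses neither result.

\begin{epr}\label{omega}
Assume that $n\ge5$ and that $V$ has no non--zero invariant vector. If $\psi$ and $\eta$ are linearly independent, then $\Omega$ vanishes on the submodule generated by $\psi$.
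\end{epr}

\begin{proof}
Let $\fm=\bigoplus\fm_j$ be the eigenspace decomposition of $\cR|_\fm$, with distinct eigenvalues $k_j$, and put $\psi_j=\eta-k_j\psi\ne0$. For $A\in\fm_l$ we have $A\psi_j=(k_l-k_j)A\psi$. The stabilizer of $\psi_j$ is thus $\fh_j=\fh\oplus\fm_j$. Its orthogonal complement $\fn_j=\bigoplus_{l\ne j}\fm_l$ is non--zero, and
$$T_j:=\fg\psi_j=\fn_j\psi.$$
Both $\fn_j$ and $T_j$ are $\fh_j$--invariant. Let $W_j$ be the $\fh_j$--module generated by $\psi$. The set $\{v\in V\,|\,\fn_jv\subset T_j\}$ is an $\fh_j$--module containing $\psi$, so
\begin{equation}\label{nw}
\fn_jW_j\subset T_j\subset\sum_{l\ne j}W_l.
\end{equation}
Consequently $W=\sum W_j$ is $\fg$--invariant, and it is the submodule generated by $\psi$.

By Lemma \ref{basic}, $\mu(\psi,\eta)=0$, and by \eqref{alg}, $\mu(\eta,z)=\cR\mu(\psi,z)$ for all $z$. The symmetry of $\cR$ then gives $\Omega(\psi,\eta,\cdot,\cdot)=0$, that is, $\Omega(\psi_j,\psi,\cdot,\cdot)=0$. By $\fh_j$--invariance, $\Omega(\psi_j,W_j,\cdot,\cdot)=0$. For $j\ne l$ the vector $\psi$ is a linear combination of $\psi_j$ and $\psi_l$, whence
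\begin{equation}\label{jl}
\Omega(\psi,W_j,W_l,\cdot)=0\qquad(j\ne l).
\end{equation}
In particular $\Omega(\psi,W_j,T_j,\cdot)=0$, and $\fh_j$--invariance gives $\Omega(W_j,W_j,T_j,\cdot)=0$.

Now take $v,v',v''\in W_j$. By \eqref{nw}, the last identity and the invariance of $\Omega$, the vector dual to $\Omega(v,v',v'',\cdot)$ is annihilated by $\fn_j$. The subalgebra generated by $\fn_j$ is normalized by $\fh_j$, so it is a non--zero ideal of the simple algebra $\fg$. Our vector is therefore invariant, hence zero. Thus \eqref{jl} also holds for $j=l$. We obtain $\Omega(\psi,W,W,\cdot)=0$, and finally $\Omega(W,W,W,\cdot)=0$ by $\fg$--invariance.
\end{proof}

\begin{ecor}\label{coll}
Let $V=\Lambda^p\RM^n$, with $p=1$ or $3\le p\le n-3$. Then $\psi$ and $\eta$ are linearly dependent, unless $(n,p)=(8,4)$ and $*\psi=\pm\psi$.
\end{ecor}

\begin{proof}
For $p=1$ this follows from $\eta\perp\fg\psi$. Let $3\le p\le n-3$. The only non--zero submodules of $V$ are $V$ itself and, if $n=2p$ with $p$ even, the eigenspaces $\Lambda^p_\pm$ of the Hodge operator. Note that $\mu(e_I,e_J)=0$ unless the multi--indices $I$ and $J$ differ in exactly one element. Put
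$$\alpha=e_7\wedge\dots\wedge e_{p+3},\qquad x=e_{123}\wedge\alpha,\qquad y=e_{456}\wedge\alpha,\qquad A=e_1\wedge e_4,$$
with $\alpha=1$ if $p=3$. Then $\mu(x,y)=\mu(x,Ay)=0$ and $\mu(x,Ax)=\mu(y,Ay)=A$, so $\Omega(x,y,Ax,Ay)=-1$.

If $n=2p$ with $p\ge6$ even, then $\alpha$ has degree at least $3$, so $\mu(v,*w)=0$ for all $v,w\in\{x,y,Ax,Ay\}$. Hence $\mu(v\pm*v,w\pm*w)=2\mu(v,w)$, and $\Omega$ does not vanish on $\Lambda^p_\pm$ either. Proposition \ref{omega} concludes the proof.
\end{proof}

\section{Killing forms with twistor derivative}

In this section $\psi\not\equiv0$ is a solution of \eqref{sys}, and $M$ need not be compact. Since $\Omega$ vanishes on $\Lambda^2$, the degree $2$ requires a separate argument, based on \eqref{c2}.

\begin{elem}\label{two}
If $p=2$ and $n\ge5$, then $\psi$ and $\eta$ are linearly dependent at every point.
\end{elem}

\begin{proof}
Suppose that they are independent on a non--empty open set. They commute as endomorphisms, by Lemma \ref{basic}. On a smaller open set we have a smooth decomposition into joint eigenspaces
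$$TM\otimes\mathbb C=\bigoplus_{P\in\Sigma}V_P,\qquad \psi=ix_P\ \hbox{ and }\ \eta=iy_P\ \hbox{ on }V_P,$$
where the functions $P=(x_P,y_P)$ are smooth and pointwise distinct. At each point, $\Sigma=-\Sigma$ spans $\RM^2$. We extend all tensors complex linearly. Then $V_{-P}=\overline{V_P}$, and $V_P\perp V_Q$ unless $P+Q=0$. Denote the slope of a point of $\RM^2$ by $k(x,y)=y/x$, and put $T^k_X=\n_X\eta-kX\es u$.

Let $X\in V_E$ and $Y\in V_P$, with $E+P\ne0$ and $\omega=X\wedge Y\ne0$. We have $\omega\cdot\psi=-i(x_E+x_P)\omega$ and $\omega\cdot\eta=-i(y_E+y_P)\omega$. Lemma \ref{basic} shows that $x_E+x_P\neq0$, so $\omega\in\fm\otimes\mathbb C$, and then that $\cR(\omega)=k(E+P)\omega$. Thus \eqref{c2} reads
\begin{equation}\label{t1}
X\wedge T^k_Y=Y\wedge T^k_X,\qquad k=k(E+P).
\end{equation}
In particular, for this value of $k$,
\begin{equation}\label{t2}
T^k_Y(Z,W)=0\qquad\hbox{whenever }Z,W\perp X,Y.
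\end{equation}
Next, let $X\in V_E$ and $Z\in V_Q$ with $E\ne\pm Q$ and $\la X,\bar X\ra=\la Z,\bar Z\ra=1$, and let $Y\perp X,Z$. Evaluating \eqref{t1} for the pair $X,Z$ on $(\bar X,\bar Z,Y)$ gives
\begin{equation}\label{t3}
T^k_Z(\bar Z,Y)+T^k_X(\bar X,Y)=0,\qquad k=k(E+Q).
\end{equation}
Finally, for sections $Z$ of $V_Q$ and $W$ of $V_S$ and any $X$, differentiating the eigenvalue equations gives
$$\big(u(X,Z,W),(\n_X\eta)(Z,W)\big)=i\la Z,W\ra\,X(Q)+i\la\n_XZ,W\ra\,(Q+S).$$
Therefore:
\begin{itemize}
\item[(a)] if $Q+S\ne0$ and $Z\wedge W\ne0$, then $(\n_X\eta)(Z,W)=k(Q+S)\,u(X,Z,W)$;
\item[(b)] if $Q+S=0$, then $u(X,Z,W)=iX(x_Q)\la Z,W\ra$ and $(\n_X\eta)(Z,W)=iX(y_Q)\la Z,W\ra$.
\end{itemize}

\emph{Step 1: $u(V_P,V_Q,V_S)=0$ if $P+Q$, $Q+S$ and $S+P$ are non--zero.} Suppose that $u(Y,Z,W)\ne0$ for vectors in these three spaces. These vectors are independent and pairwise orthogonal. At most one of $P,Q,S$ is zero, so we may assume $Q,S\neq0$. Then $Z$ and $W$ are isotropic, and we can take $X=Z$ or $X=W$ in \eqref{t2}. By (a), the points $P+Q$, $Q+S$ and $S+P$ have the same slope, so $P,Q,S$ lie on a line $\ell$ through the origin. Choose $E\in\Sigma\setminus\ell$ and $0\ne X\in V_E$. Then \eqref{t2} gives $k(E+P)=k(Q+S)$, so $E\in\ell$, a contradiction.

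\emph{Step 2: $Y(x_Q)=0$ for all $Q$ and all $Y\in V_P$ with $P\ne0$.} Suppose that $Y(x_Q)\ne0$, and choose $Z\in V_Q$ with $\la Z,\bar Z\ra=1$. By (b), $u(Y,Z,\bar Z)\ne0$. Moreover $Q\ne\pm P$, by (b) applied to $u(Y,Y,\bar Y)=0$. If $E\neq\pm P$ and $V_E$ contains a non--zero vector $X\perp Z,\bar Z$, then \eqref{t2} applied to $X$ and to $\bar X$ gives $k(P+E)=k(P-E)$, so $E\in\RM P$. As $\Sigma$ spans $\RM^2$, it follows that
$$\Sigma\setminus\{\pm Q\}\subset\RM P,\qquad Q\notin\RM P,\qquad\dim V_Q=1.$$
The same argument shows that $Y(x_E)=0$ for every $E\in\Sigma\cap\RM P$.

Since $n\ge5$, some $V_E$ contains a vector $X$ orthogonal to $Y,\bar Y,Z,\bar Z$ with $\la X,\bar X\ra=1$. Then $E\in\RM P$, and replacing $X$ by $\bar X$ if necessary, we may assume $E\ne-P$. The second term of \eqref{t3} vanishes: by (b) if $E=P$, and otherwise by (a) and $u(X,\bar X,Y)=iY(x_E)=0$. So the first term vanishes too, which by (a) means that $k(P-Q)=k(E+Q)$. This forces $E=-P$, a contradiction.

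\emph{Step 3.} The only remaining components of $u$ are $u(Y,Z,W)=iY(x_Q)\la Z,W\ra$, with $Y\in V_0$, $Z\in V_Q$, $W\in V_{-Q}$ and $Q\ne0$. Since $\eta\ne0$, the form $u$ does not vanish identically, so $V_0\neq0$. In particular $x_Q=x_Q+x_0\ne0$ for $Q\ne0$. For linearly independent $E,Q\in\Sigma$ and $Y\in V_0$, equation \eqref{t3} becomes
$$\big(k(Q)-k(E+Q)\big)Y(x_Q)+\big(k(E)-k(E+Q)\big)Y(x_E)=0,$$
which simplifies to $Y(x_Q)/x_Q=Y(x_E)/x_E$. As $\Sigma$ spans $\RM^2$, the $1$--form $\theta=dx_Q/x_Q$ does not depend on $Q\ne0$, and $u=\theta\wedge\psi$. For a real unit vector $X\in V_0$ we obtain
$$-X\wedge\eta=\n_Xu=(\n_X\theta+\theta(X)\theta)\wedge\psi.$$
Contracting with $X$ shows that $\eta$ is a multiple of $\psi$, a final contradiction.
\end{proof}

\begin{epr}\label{f}
If $p\le n-3$ or $p=1$, then $\eta=f\psi$ for a smooth function $f$ on $M$.
\end{epr}

\begin{proof}
Suppose that $\psi$ and $\eta$ are independent on a small open ball. By Corollary \ref{coll} and Lemma \ref{two}, $*\psi=\pm\psi$ there. Being co--closed, $\psi$ is then closed on this ball, so $\eta=0$, which is absurd. Thus $\eta=f\psi$ on the dense open set where $\psi\ne0$.

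At a zero of $\psi$ we have $u\ne0$, so $X\mapsto\n_X\psi=X\es u$ has rank at least $2$. Two components $\psi_1,\psi_2$ of $\psi$ in a local frame are thus part of a coordinate system. The relation $\psi_1\eta_2=\psi_2\eta_1$ shows that $\eta_1$ vanishes on $\{\psi_1=0\}$, so $f=\eta_1/\psi_1$ extends smoothly.
\end{proof}

\begin{ede}
Let $e_0$ span a trivial line bundle. A Killing form $\psi$ is \emph{simple} if the section $\Psi=e_0\wedge\psi+u$ of $\Lambda^{p+1}(\RM e_0\oplus TM)$ is decomposable at every point.
\end{ede}

At a point where $\psi\neq0$, this means that $\psi$ is decomposable and $u=\theta\wedge\psi$ for some $1$--form $\theta$. For $p=1$ it is the condition $\psi\wedge d\psi=0$ of \cite{mor}.

\begin{elem}\label{dec}
A Killing form of degree $p\ge2$ which is decomposable on an open set is simple on this set.
\end{elem}

\begin{proof}
By continuity we may assume $\psi\ne0$. Let $D$ be its $p$--plane field, and let $u_j$ be the component of $u$ in $\Lambda^{p+1-j}D\otimes\Lambda^jD^\perp$. The form $X\es u=\n_X\psi$ has at most one factor in $D^\perp$. Taking $X\in D$ gives $u_j=0$ for $2\le j\le p$, and taking $X\in D^\perp$ gives $u_{p+1}=0$. So $u=u_1$.
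\end{proof}

We can now prove the local dichotomy.

\begin{ath}\label{dich}
If $1\le p\le n-3$, then $f$ is constant or $\psi$ is simple.
\end{ath}

\begin{proof}
For $p=1$ this is \cite[Proposition 4.1]{mor} (see also the proof of Proposition \ref{cdich} below). Let $p\ge2$ and suppose that $f$ is not constant. Consider a point of the non--empty open set where $df$ and $\psi$ are non--zero. By \eqref{c1} and Lemma \ref{basic}, $\cR=f\,\mathrm{Id}$ on $\fm$. Equation \eqref{c2} reads $\cR(\omega)\cdot u=f\omega\cdot u+\omega(df)\wedge\psi$, so
$$\omega(df)\in D:=\{X\,|\,X\wedge\psi=0\}\qquad\forall\,\omega\in\fm.$$
Equivalently, $df\wedge Z\in\fh$ for all $Z\in D^\perp$. Since $\fh$ preserves $D^\perp\ne0$, we get $df\in D^\perp$. The elements $df\wedge Z$ then generate $\so(D^\perp)$, so $\so(D^\perp)\subset\fh$. Write $\psi=\vol_D\wedge\chi$ with $\chi\in\Lambda^*D^\perp$. The form $\chi$ is $\so(D^\perp)$--invariant and not of top degree, so it has degree zero and $\psi$ is decomposable.

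By Lemma \ref{dec}, $\Psi$ is decomposable on a non--empty open set. Now \eqref{sys} says that $\Psi$ is parallel for the connection induced by
$$\tilde\n_Xe_0=fX,\qquad\tilde\n_XY=\n_XY-\la X,Y\ra e_0$$
on $\RM e_0\oplus TM$. Hence $\Psi$ is decomposable everywhere.
\end{proof}

\section{The case where $f$ is constant}

A solution of \eqref{sys} with $\eta=f\psi$ and $f$ constant is called a \emph{special Killing form}. We recall what is known about them when $M$ is compact and $\psi$ is not parallel. The identity
$$(p+1)\int_M|u|^2=\int_M\la\psi,\delta u\ra=(n-p)f\int_M|\psi|^2$$
gives $f>0$, and we can rescale the metric so that $f=1$. By \cite[Section 4]{uwe}, the system \eqref{sys} then means that $r^pdr\wedge\psi+r^{p+1}u$ is parallel on the cone $(\RM^+\times M,dr^2+r^2g)$.

The cone over the universal cover $\tilde M$ is flat or irreducible \cite{gal}. As in \cite{uwe}, Berger's list and \cite{bar} show that $\tilde M$ is a round sphere, a Sasakian manifold (possibly Sasaki--Einstein or $3$--Sasakian), a nearly K\"ahler $6$--manifold or a nearly parallel $G_2$--manifold. The special Killing forms are the contractions with $\partial_r$ of the parallel forms on the cone.

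\section{The case where $\psi$ is simple}

Here $p$ is arbitrary with $1\le p\le n-2$, and $q=n-p$. We begin with the local structure. The Killing forms appearing in the next lemma are a particular case of the lifts to warped products studied in \cite{kkk}.

\begin{elem}\label{warp}
The nowhere vanishing simple Killing $p$--forms are locally given by
$$M=N^q\times F^p,\qquad g=g_N+\lambda^2g_F,\qquad\psi=\lambda^{p+1}\vol_F,$$
where $\lambda=|\psi|$ is any positive function on $N$. Such a form has twistor derivative if and only if $\Hess^N\lambda=-f\lambda g_N$ for some function $f$, and then $\eta=f\psi$.
\end{elem}

\begin{proof}
Write $\psi=\lambda v$, where $v$ is the unit volume form of a distribution $D$, and $u=\theta\wedge v$ with $\theta\perp D$. The Killing equation is equivalent to $\theta=d\lambda$ and $\lambda\n_Xv=-d\lambda\wedge X\es v$. This says that $\lambda$ is constant along $D$, that $D^\perp$ is totally geodesic, and that
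$$(\n_VV')^\perp=-\la V,V'\ra\,d\lambda/\lambda$$
for sections $V,V'$ of $D$. In particular both distributions are integrable. In adapted product coordinates, these conditions mean that $g|_{D^\perp}$ is constant along $D$ and $\lambda^{-2}g|_D$ is constant along $D^\perp$. This proves the first assertion.

From $u=d\lambda\wedge v$ we get $\n_Vu=0$ for $V\in D$, and $\n_Xu=\n^N_Xd\lambda\wedge v$ for $X\in D^\perp$. The equation $\n_Xu=-X\wedge\eta$ for $X\in D$ thus means that $\eta=f\psi$, and for $X\in D^\perp$ it becomes the stated condition.
\end{proof}

\begin{ede}
Let $\lambda$ be a smooth function on $[0,l]$ with $\lambda'<0$ on $(0,l]$, even at $0$ with $\lambda''(0)<0$, and odd at $l$ with $\lambda'(l)=-1$. The \emph{Riemannian join} $S^{q-1}*_\lambda S^p$ is the sphere $S^n$ with the metric given on $(0,l)\times S^{q-1}\times S^p$ by
\begin{equation}\label{join}
ds^2+\big(\lambda'(s)/\lambda''(0)\big)^2g_{S^{q-1}}+\lambda(s)^2g_{S^p}.
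\end{equation}
\end{ede}

For $p=1$ these are the joins of \cite[Theorem 8.9]{mor}. The boundary conditions are the standard necessary and sufficient conditions for \eqref{join} to be smooth \cite[Chapter 1]{pet}. The form $\lambda^{p+1}\vol_{S^p}$ is smooth as well, because $r^{p+1}\vol_{S^p}$ is smooth on $\RM^{p+1}$. By Lemma \ref{warp}, it is a simple Killing form with twistor derivative.

\begin{elem}\label{mb}
Let $H$ be a smooth function on a compact connected Riemannian manifold. Assume that its critical set is a disjoint union of closed submanifolds of codimension at least $2$, with definite normal Hessian. Then the critical set has exactly two components, the maximum set $Z_+$ and the minimum set $Z_-$, and the regular levels are connected.

If moreover $|dH|$ is constant on each level, then the regular set is $(0,l)\times\Sigma$ with a metric $ds^2+g_s$, and $H$ depends only on $s$. Here $s$ and $l-s$ are the distances to $Z_+$ and $Z_-$, and the normal exponential maps identify $\Sigma$ with the unit normal bundles of $Z_+$ and $Z_-$.
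\end{elem}

\begin{proof}
The regular set is connected, by the assumption on the codimension. It is the disjoint union of its intersections with the basins of attraction of the local maximum components under the gradient flow, and these are open. So there is only one such component, and likewise for minima. The flow identifies the regular set with the product of an interval and a level $\Sigma$, which is thus connected.

If $|dH|$ is constant on the levels, the gradient lines are geodesics of the same finite length $l$, and their arc length $s$ from $Z_+$ is a function of $H$ with $|ds|=1$. Hence $s$ and $l-s$ are the distance functions. The levels close to $Z_\pm$ are then geodesic tubes.
\end{proof}

\begin{epr}\label{simple}
Let $\psi$ be a non--parallel simple Killing form with twistor derivative on a compact manifold $M$.

$(i)$ If $\psi$ has no zero, the universal cover of $M$ is $(N\times F,g_N+\lambda^2g_F)$, where $N^q$ is a sphere of revolution with height function $\lambda>0$, and $\psi$ lifts to $\lambda^{p+1}\vol_F$.

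$(ii)$ If $\psi$ has a zero, $M$ is covered by a Riemannian join $S^{q-1}*_\lambda S^p$, and $\psi$ lifts to a constant multiple of $\lambda^{p+1}\vol_{S^p}$.
\end{epr}

\begin{proof}
$(i)$ By Lemma \ref{warp}, the complete metric $g|_{D^\perp}+\lambda^{-2}g|_D$ is locally a product. The de Rham theorem gives $\tilde M=N\times F$. The function $\lambda$ on $N$ is not constant, and it attains its extrema because it descends to $M$. Tashiro's theorem applies.

$(ii)$ We check the hypotheses of Lemma \ref{mb} for $H=|\psi|^2$. At a critical point where $\psi\ne0$ we have $u=0$, hence $\eta\ne0$ and $f\ne0$. By Lemma \ref{warp}, the critical set is locally a leaf of $D$, of codimension $q$, and the normal Hessian is definite.

Near a zero of $\psi$, the form $u$ is non--zero and decomposable. As $\Psi$ is decomposable, $\psi=W\es u$ for a unique section $W$ of the $(p+1)$--plane field of $u$. At the zero, \eqref{sys} shows that $\n W$ is the orthogonal projection onto this plane. So the zero set is a submanifold of codimension $p+1$, along which $H=|W|^2|u|^2$ has positive definite normal Hessian.

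Finally $d|d\lambda|^2=-2f\lambda\,d\lambda$, so $|dH|$ is constant on the connected levels. Lemma \ref{mb} thus applies, with $Z_-=\{\psi=0\}$ and $\lambda=\lambda(s)$. We have $\lambda''(0)\ne0$, and $|\lambda'|=|u|$ has a positive limit at $s=l$. We rescale $\psi$ so that this limit is $1$.

The splitting $T\Sigma=D_1\oplus D$, where $D_1=D^\perp\cap T\Sigma$, does not depend on $s$, by the local product structure. The Hessian of $\lambda$ is block diagonal, equal to $\lambda''g$ on $D^\perp$ and to $(\lambda'^2/\lambda)g$ on $D$. Since $\Hess\lambda=\frac12\lambda'\partial_sg_s$ on $T\Sigma$, integration gives
$$g_s=\big(\lambda'(s)/\lambda''(0)\big)^2g_1+\lambda(s)^2g_2,$$
where $g_1$ and $g_2$ are fixed metrics on $D_1$ and $D$. By Lemma \ref{warp}, $g_1+g_2$ is locally a product.

As $s\to0$, the metric $g_s$ tends to the pull--back of the metric of $Z_+$, and $s^{-2}g_s$ tends to the standard metric on the fibres of the unit normal bundle $\Sigma\to Z_+$. These fibres are therefore the leaves of $D_1$, and $g_1$ is their standard metric. In the same way, the leaves of $D$ with the metric $g_2$ are the unit normal spheres of $Z_-$.

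The universal cover of $(\Sigma,g_1+g_2)$ is the product of the universal covers of $S^{q-1}$ and $S^p$, and each slice covers a leaf. As every leaf is a unit sphere, the covering map factors through a Riemannian covering $S^{q-1}\times S^p\to\Sigma$ which maps each slice isometrically onto a leaf. Isometries between unit spheres are linear. In normal coordinates along $Z_\pm$, the induced map $(0,l)\times S^{q-1}\times S^p\to M$ is thus the restriction of a fibrewise isometric map of vector bundles over a local diffeomorphism. It therefore extends to a local diffeomorphism $S^n\to M$. This is a covering, and the pulled--back metric is \eqref{join}.
\end{proof}

\section{The degree $n-2$}

The next statement is essentially contained in \cite{kfk,hoy}, and in \cite{gm} for $n=4$. Lemma \ref{warp} shows that it fails for decomposable forms, so we give a short proof under the precise hypothesis.

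\begin{epr}\label{auto}
Let $n\ge4$. A Killing $(n-2)$--form $\psi$ which is not everywhere decomposable has twistor derivative.
\end{epr}

\begin{proof}
We may assume that $M$ is oriented. The $2$--form $h=*\psi$ satisfies $\n_Xh=X\wedge\zeta$, where $\zeta=\pm*u$ is co--closed. We must show that $\zeta$ is Killing. The set where $h\wedge h\neq0$ is non--empty by assumption, and it is dense. For $n\ge5$ this holds because $h\wedge h$ is a closed twistor form of degree less than $n$, and for $n=4$ it is proved in \cite[Section 3]{gm}.

Write $A=\n\zeta=B+C$, with $B$ symmetric and trace--free and $C$ skew--symmetric. For an endomorphism $L$, put $L_*(X\wedge Y)=LX\wedge Y+X\wedge LY$. Formula \eqref{c2} applied to $h$ reads $A_*=-h_*\cR$. The image of $A_*$ is thus orthogonal to $h$. This means that $hA+A^th=0$, that is,
$$[C,h]=hB+Bh=:G.$$
Moreover $A_*h_*=-h_*\cR h_*$ is symmetric, so $B_*h_*+h_*B_*+G_*=0$. Explicitly,
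$$GX\wedge Y+X\wedge GY+BX\wedge hY+hX\wedge BY=0.$$
Taking $X=e_i$ and contracting with $e_i$ gives $(n-3)G=0$. Contracting what remains with $X$, we find
$$\la BX,X\ra hY=\la hY,X\ra BX+\la BY,X\ra hX.$$
So $h$ has rank at most $2$ wherever $B\ne0$. By density, $B=0$.
\end{proof}

\begin{ere}\label{sharp}
Theorem \ref{dich} fails for $p=n-2$ on compact manifolds of every dimension $n\ge4$. Here is an example of the local type found in \cite{hoy}. Let $\theta$ be the standard contact form of $S^3$, so that $g_{S^3}=\theta^2+g_B$ and $d\theta=2\omega_B$, where $(g_B,\omega_B)$ is the K\"ahler structure of the Hopf base. For $r\in[0,\pi]$ put $x=3-\cos r$, and let $F^{n-4}$ be any compact oriented Riemannian manifold. The tensors
$$g=dr^2+\sin^2\!r\,\theta^2+(x^2-1)g_B+x^2g_F,\qquad h=x\sin r\,dr\wedge\theta+(x^2-1)\omega_B$$
are smooth on $(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)\times F$, and a direct computation gives $\n_Xh=X\wedge\zeta$ with $\zeta=\sin^2\!r\,\theta$. Since $h$ has rank $4$, the Killing form $*h$ has twistor derivative and is not simple. It is not special either: $d\zeta$ has rank $2$ at $r=0$, so it is not a multiple of $h$.
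\end{ere}

In dimension $3$ the additional solutions can be listed completely.

\begin{ede}
Let $c\ne0$ be a constant and let $\lambda>0$ be a smooth function on $[0,l]$, with $\lambda'\ne0$ on $(0,l)$, which is even with $\lambda''\neq0$ at both ends. On $\RM^2$ with coordinates $(t,y)$, consider the independent vectors
$$Y_j=\big(\partial_y-c\lambda(j)^{-2}\partial_t\big)/\lambda''(j),\qquad j\in\{0,l\}.$$
Collapsing the orbits of $Y_j$ at $s=j$ in $[0,l]\times\RM^2/2\pi(\ZM Y_0+\ZM Y_l)$ yields $S^3$. With the metric
\begin{equation}\label{tw}
ds^2+\lambda'^2dy^2+\lambda^2\big(dt+c\lambda^{-2}dy\big)^2,
\end{equation}
we call it a \emph{twisted $3$--sphere}.
\end{ede}

To see that \eqref{tw} is smooth at $s=j$, use the polar angle $\lambda''(j)y$ and the coordinate $t+c\lambda(j)^{-2}y$, and note that $\lambda^{-2}-\lambda(j)^{-2}$ is even and vanishes at $j$. The Killing field $\xi=\partial_t$ satisfies $d\xi=2\lambda\lambda'ds\wedge dt=\pm2*\partial_y$. As $\partial_y$ is Killing, $\xi$ has twistor derivative.

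\begin{epr}\label{three}
Let $\xi$ be a Killing field with twistor derivative on a compact $3$--manifold $M$, which is neither special nor simple. Then $M$ is covered by a twisted $3$--sphere and $\xi$ lifts to $\partial_t$.
\end{epr}

\begin{proof}
We may assume that $M$ is oriented. With $K=*u$, Proposition \ref{f} turns \eqref{sys} into
$$\n_X\xi=K\times X,\qquad\n_XK=f\,\xi\times X.$$
So $\xi$ and $K$ are commuting Killing fields, and $c=\la\xi,K\ra$ is constant. As $\xi$ is not simple, $c\ne0$. As $\xi$ is not special, $K$ is not a constant multiple of $\xi$.

Put $\lambda=|\xi|>0$. The gradient of $H=\lambda^2/2$ is $\xi\times K$. At a critical point $x$, the non--zero Killing field $K'=K-k\xi$ vanishes, where $k=c/\lambda(x)^2$. Its derivative $\n_XK'=(f-k^2)\,\xi\times X$ at $x$ is therefore non--zero, and
$$\Hess_xH=-(f-k^2)\lambda^2g\quad\hbox{on }\xi^\perp.$$
Near $x$, the critical set is thus the flow line of $\xi$. By Lemma \ref{mb} the regular levels are connected, so they are orbits of the isometric $\RM^2$--action generated by $\xi=\partial_t$ and $K=\partial_y$. The regular set is then $(0,l)\times\RM^2/\Gamma$ for a lattice $\Gamma$. The relations $|\xi|=\lambda$, $\la\xi,K\ra=c$ and $|\xi\times K|=\lambda|\lambda'|$ give \eqref{tw}.

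Restricting $|\xi|$ to a geodesic normal to a critical circle shows that $\lambda$ is even at both ends, with $\lambda''=-(f-k^2)\lambda$ there. Hence $Y_j$ vanishes on the circle $s=j$ and rotates its normal planes at unit speed. So $2\pi Y_j\in\Gamma$, and the resulting covering of the regular set extends over the two circles, as in Proposition \ref{simple}.
\end{proof}

\section{Conformal vector fields with twistor derivative}

Let now $\xi\not\equiv0$ be a conformal vector field with twistor derivative:
\begin{equation}\label{csys}
\n_X\xi=u(X)+\varphi X,\qquad\n_Xu=-X\wedge\eta.
\end{equation}
The set $M_0=\{\xi\ne0\}$ is dense and connected. Indeed, at a zero, either $\n\xi=u+\varphi\,\mathrm{Id}$ has rank at least $2$, or it vanishes. In the latter case $d\varphi\neq0$, since a conformal field is determined by its $2$--jet. The expansion $\xi=\la d\varphi,x\ra x-\frac12|x|^2d\varphi+O(|x|^3)$ in normal coordinates then shows that the zero is isolated.

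\begin{epr}\label{cdich}
Assume that $n\ge4$, or that $n=3$ and $M$ is compact. Then $\xi\wedge d\xi\equiv0$, or $\Hess\varphi=-\kappa\varphi g$ for some constant $\kappa$.
\end{epr}

\begin{proof}
Differentiating \eqref{csys} gives $\cR(\omega)\xi=\omega(\eta-d\varphi)$. By Corollary \ref{coll},
$$\eta=d\varphi+\kappa\xi$$
for a function $\kappa$ on $M_0$. Put $\cR'=\cR-\kappa\,\mathrm{Id}$. Then $\cR'(\omega)\xi=0$ for all $\omega$, so $\cR'(X\wedge\xi)=0$ for all $X$. The endomorphism $TX=\n_X\eta-\kappa u(X)$ is trace--free because $\delta\eta=0$, and \eqref{c2} reads $\cR'(\omega)\cdot u=\omega(e_i)\wedge Te_i$.

Taking $\omega=X\wedge\xi$ gives $\xi\wedge TX=X\wedge T\xi$ for all $X$. Wedging with $\xi$ shows that $T\xi=c\xi$ for a function $c$. Hence $TX=-cX+a(X)\xi$ for a $1$--form $a$ with $a(\xi)=2c$. The trace of $T$ is $(2-n)c$, so $c=0$. We have obtained
\begin{equation}\label{aa}
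\n_X\eta=\kappa u(X)+a(X)\xi,\qquad a\perp\xi,\qquad\cR'(\omega)\cdot u=\omega(a)\wedge\xi.
\end{equation}
Comparing with $d\eta=d(\kappa\xi)$ gives $(d\kappa-a)\wedge\xi=0$. If $\kappa$ is constant, then $a=0$ and $\n_Xd\varphi=\n_X\eta-\kappa\n_X\xi=-\kappa\varphi X$, as desired.

Assume from now on that $\kappa$ is not constant. By \eqref{csys} and \eqref{aa}, the forms
$$\alpha=\xi\wedge u,\qquad\beta=\varphi u+\xi\wedge\eta,\qquad\gamma=\eta\wedge u,\qquad\varepsilon=\tfrac12u\wedge u$$
satisfy on $M_0$ the closed linear system
\begin{align*}
\n_X\alpha&=X\es\varepsilon+X\wedge\beta,&\n_X\beta&=X\es(\gamma-\kappa\alpha),\\
\n_X\gamma&=\kappa X\es\varepsilon+a(X)\alpha,&\n_X\varepsilon&=-X\wedge\gamma.
\end{align*}
If $\alpha$ vanishes on a non--empty open set, the first two equations show that $\varepsilon$, $\beta$ and $\gamma$ vanish there too, so $\alpha\equiv0$. If $a\equiv0$, then $\xi$ is collinear with $d\kappa$, so $\alpha=0$ on $\{d\kappa\ne0\}$ and we are done. We can therefore work on a non--empty open set where $a\ne0$.

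Let $n\ge4$ and put $w=u(\xi)$. Applying the last identity of \eqref{aa} to $\xi$ and using the symmetry of $\cR'$, we get
$$\cR'(w\wedge Y)=-|\xi|^2a\wedge Y\qquad\forall\,Y\perp\xi.$$
Hence $w\ne0$, and $Y=w$ gives $|\xi|^2a=\nu w$ with $\nu\ne0$. Thus $\cR'(a\wedge Y)=-\nu\,a\wedge Y$. For $\omega=a\wedge Y$ with $Y\perp\xi,a$, formula \eqref{aa} becomes
$$\big(\nu u(a)+|a|^2\xi\big)\wedge Y+\nu\,a\wedge u(Y)=0.$$
The vector in brackets is orthogonal to $a$. Wedging with $a$ shows that it is collinear with every $Y$ in a space of dimension $n-2\ge2$, so it vanishes. Then $u(Y)$ is both collinear with $a$ and orthogonal to $a$, so $u(Y)=0$. Hence $u$ is a multiple of $\xi\wedge a$, and $\alpha=0$.

Let finally $n=3$, with $M$ compact and, without loss of generality, oriented. Where $a\ne0$ we have $\cR'\ne0$, so $\xi\wedge TM$ is the unique two--dimensional eigenspace of $\cR$. The Killing field $K=*u$ thus preserves the direction of $\xi$ on this set. Two conformal fields which are collinear on an open set are proportional, so $[K,\xi]=k\xi$ on $M$ for a constant $k$. The flow of $K$ preserves $\max|\xi|$, whence $k=0$. It follows that
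$$3\varphi u=\mathcal L_\xi(K\es\vol)=\mathcal L_\xi u=d(\varphi\xi)=d\varphi\wedge\xi+2\varphi u,$$
so $\varphi\alpha=0$. Either $\varphi\equiv0$, and the second alternative holds trivially, or $\alpha$ vanishes on a non--empty open set.
\end{proof}

Suppose that $\xi\wedge d\xi=0$. For the metric $|\xi|^{-2}g$ on $M_0$, the field $\xi$ is a unit Killing field with integrable orthogonal distribution, so it is parallel. This leads to the following local model.

\begin{elem}\label{sep}
Let $g=\sigma^{-2}(dt^2+g_N)$ on $\RM\times N$, with $N$ connected. The field $\partial_t$ has twistor derivative if and only if $\sigma=a(t)+b$, where $b$ is a function on $N$ whose Hessian is pointwise proportional to $g_N$. It is closed exactly when $b$ is constant.
\end{elem}

\begin{proof}
The dual $1$--form has derivative $-2\sigma^{-3}d_N\sigma\wedge dt$. By conformal invariance, we need the closed form $d_N\sigma\wedge dt$ to be a twistor form for the product metric. This means that $(\n_Xd_N\sigma)\wedge dt=X\wedge\zeta$ for some $\zeta$ and all $X$. Wedging with $dt$ shows that $\zeta$ is a multiple of $dt$. The equation then splits into $\partial_td_N\sigma=0$ and the condition on the Hessian.
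\end{proof}

\section{The classification}

We first collect the results on Killing forms.

\begin{ath}\label{main1}
Let $\psi$ be a non--parallel Killing $p$--form on a compact connected Riemannian manifold $(M^n,g)$, with $1\le p\le n-3$. Then $d\psi$ is a twistor form if and only if, up to a constant factor in $\psi$, one of the following holds.

1. $\psi$ is a special Killing form. Up to scaling, $\tilde M$ is then a round sphere, a Sasakian manifold, a nearly K\"ahler $6$--manifold or a nearly parallel $G_2$--manifold, and $\psi$ comes from a parallel form on the cone.

2. $M$ is covered by $(N\times F,g_N+\lambda^2g_F)$, where $N^{n-p}$ is a sphere of revolution with height function $\lambda>0$ and $F^p$ is a complete Riemannian manifold, and $\psi$ lifts to $\lambda^{p+1}\vol_F$.

3. $M$ is covered by a Riemannian join $S^{n-p-1}*_\lambda S^p$, and $\psi$ lifts to $\lambda^{p+1}\vol_{S^p}$.

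For $p=n-2\ge1$ the same equivalence holds with two further possibilities.

4. $n=3$, $M$ is covered by a twisted $3$--sphere, and $\psi$ lifts to the dual of $\partial_t$.

5. $n\ge4$ and $\psi$ is not everywhere decomposable.
\end{ath}

\begin{proof}
We have seen that $d\psi$ is a twistor form in each case. For $p\le n-3$, the converse follows from Theorem \ref{dich}, Section 5 and Proposition \ref{simple}. For $p=n-2$, it follows from Proposition \ref{simple}, together with Proposition \ref{three} if $n=3$ and Lemma \ref{dec} if $n\ge4$.
\end{proof}

For $p=1$ and $n\ge4$ this is \cite[Theorem 8.9]{mor}, except that quotients of joins, such as the quotient by the antipodal map, have to be allowed. We now turn to conformal vector fields.

\begin{ath}\label{main2}
Let $\xi$ be a conformal vector field with $d\xi\not\equiv0$ on a compact connected Riemannian manifold $(M^n,g)$, $n\ge3$. Then $d\xi$ is a twistor form if and only if, up to a constant factor in $\xi$, one of the following holds.

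1. $\xi$ is one of the Killing fields of Theorem \ref{main1}.

2. $M$ is a round sphere.

3. $M=(\RM\times N)/_{(t,x)\sim(t+\tau,\Phi(x))}$ and
$$g=(a(t)+b)^{-2}(dt^2+g_N),\qquad\xi=\partial_t.$$
Here $N^{n-1}$ is a sphere of revolution with height function $b$, $\Phi$ is an isometry of $N$ preserving $b$, and $a$ is a smooth $\tau$--periodic function with $a+b>0$.

4. $M=S^n$ and
$$g=(1+c\lambda(s)\cos\theta)^{-2}g_\lambda,\qquad\xi=\partial_\theta.$$
Here $g_\lambda$ is the metric of a Riemannian join $S^{n-2}*_\lambda S^1$, $\theta$ is the angle on $S^1$, and $0<c<1/\lambda(0)$.

5. $M=S^n\subset\RM^{n+1}$ and
$$g=(A(y_0)+cy_1)^{-2}g_{S^n},\qquad\xi=\mathrm{grad}_{g_{S^n}}y_0.$$
Here $y_0,\dots,y_n$ are the standard coordinates, $c\ne0$, and $A$ is a smooth function on $[-1,1]$ with $A(y_0)+cy_1>0$ on $S^n$.
\end{ath}

\begin{proof}
On a round sphere, $\xi$ is the sum of a gradient and a special Killing field, so $d\xi$ is a twistor form. Cases 3--5 follow from Lemma \ref{sep}, applied on a dense open set. In case 4, write $g_\lambda=\lambda^2(d\theta^2+g')$. The Hessian of $1/\lambda$ with respect to $g'$ is proportional to $g'$, because $\partial_\theta$ has twistor derivative for $g_\lambda$, and we take $\sigma=c\cos\theta+1/\lambda$. In case 5, put $y_0=\tanh t$ and $\rho=\sqrt{1-y_0^2}$. Then
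\begin{equation}\label{cyl}
g_{S^n}=\rho^2(dt^2+g_{S^{n-1}}),\qquad\xi=\partial_t,
\end{equation}
and $y_1/\rho$ is a linear function on $S^{n-1}$.

Conversely, let $d\xi$ be a twistor form. Suppose first that $\Hess\varphi=-\kappa\varphi g$ with $\kappa$ constant. If $\varphi\equiv0$ we are in case 1. Otherwise $\varphi$ is non--constant, since its integral vanishes, so $\kappa>0$. Obata's theorem \cite{ob1} then gives case 2. By Proposition \ref{cdich}, we may now assume that $\xi\wedge d\xi=0$.

\smallskip
{\sc Case I.} \emph{The field $\xi$ has no zero.} It is parallel for the metric $|\xi|^{-2}g$, so $\tilde M=\RM\times N$ with $N$ complete. By Lemma \ref{sep}, $1/|\xi|=a(t)+b$ with $b$ non--constant. Each deck transformation has the form $(t,x)\mapsto(t+\tau,\Phi(x))$ and preserves $a+b$. So $b\circ\Phi-b$ is constant, and this constant is zero because $b$ is bounded. Thus $b$ descends to $M$ and attains its extrema. By Tashiro's theorem, $N$ is a sphere of revolution with height function $b$.

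Every $\Phi$ fixes the point $x_0$ where $b$ is maximal. The deck group therefore acts freely and discretely by translations on $\RM\times\{x_0\}$. It is infinite cyclic, and we are in case 3.

\smallskip
{\sc Case II.} \emph{The field $\xi$ has a zero and is Killing for a metric $g_1$ conformal to $g$.} At a zero, the derivative of $\xi$ is a non--zero skew--symmetric endomorphism, of rank $2$ since $d\xi\wedge d\xi=0$. The linearized flow is thus periodic, and so is the flow itself, which consists of isometries of $g_1$ (cf.\ \cite[Proposition 8.4]{mor}).

Write $g=\sigma_1^{-2}g_1$ and $\xi_1=g_1(\xi,\cdot)$. Our hypothesis says that
$$\sigma_1d\xi_1-2d\sigma_1\wedge\xi_1$$
is a twistor form for $g_1$. This condition is linear in $\sigma_1$ and invariant under the flow, so it also holds for the average $\bar\sigma_1$ of $\sigma_1$ over the flow. For the metric $\bar g=\bar\sigma_1^{-2}g_1$, the field $\xi$ is then a simple Killing field with twistor derivative and with a zero. By Proposition \ref{simple}, $(M,\bar g)$ is covered by a join $S^{n-2}*_\lambda S^1$, and we may assume $\xi=\partial_\theta$.

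On this cover $g=\sigma^{-2}g_\lambda$, where $\sigma$ has average $1$ on each orbit. By Lemma \ref{sep}, $\partial_\theta(\sigma/\lambda)$ depends only on $\theta$, so $\sigma=1+\lambda a(\theta)$. Now $(l-s,\theta)$ are polar coordinates normal to the zero set of $\xi$, and $\lambda\sim l-s$. Thus $a(\theta)$ is the derivative of $\sigma$ in the direction $\theta$, and it must be linear in $(\cos\theta,\sin\theta)$. After a rotation, $a=c\cos\theta$ with $c\ge0$. If $c=0$ we are in case 1. If $c>0$, a deck transformation preserves $\lambda$, $\sigma$ and $\xi$, so it fixes the circle $s=0$ pointwise and is trivial. This is case 4.

\smallskip
{\sc Case III.} \emph{The field $\xi$ has a zero and is not Killing for any metric conformal to $g$.} By the theorem of Lelong-Ferrand and Obata \cite{lf,ob2}, the connected conformal group of a compact manifold preserves a metric in the conformal class, unless the manifold is conformal to the round sphere. So $M$ is conformal to the round sphere.

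In a stereographic chart with the zero at infinity, $\xi=Lx+cx+v$ with $L$ skew--symmetric. The condition $\xi\wedge d\xi=0$ reads $(Lx+cx+v)\wedge L=0$ for all $x$. If $L\ne0$, the vectors whose wedge product with $L$ vanishes form a space of dimension at most $2$. Then $c=0$, $L$ has rank $2$ and $v$ lies in its image. So $\xi$ is a rotation, hence Killing for a round metric, which is excluded. Thus $L=0$, and $\xi$ is a dilation or a translation.

If $\xi$ is a dilation, we may assume that it is given by \eqref{cyl}. Write $g=\sigma^{-2}g_{S^n}$. By Lemma \ref{sep}, $\sigma/\rho=a(t)+b$, where $b$ is non--constant and has trace--free Hessian zero on the round sphere $S^{n-1}$. So $b$ is an affine function, and after a rotation $\sigma=A(y_0)+cy_1$ with $c\neq0$. The function $A$ is smooth on $[-1,1]$ because $\sigma-cy_1$ is smooth on $S^n$. This is case 5.

If $\xi=\partial_{x_1}$ is a translation, write $g=\sigma^{-2}|dx|^2$. Lemma \ref{sep}, with $N=\RM^{n-1}$, gives $\sigma=k|x|^2+\la w,x\ra+a(x_1)$ for some $k\in\RM$ and $w\in\RM^n$. In the chart $y=x/|x|^2$ the function $|y|^2\sigma$ is smooth at $y=0$, hence so is $G(y)=|y|^2a(y_1/|y|^2)$. For fixed $t$,
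$$G\left(\frac{(t\epsilon^2,\epsilon,0,\dots,0)}{1+t^2\epsilon^2}\right)=\frac{\epsilon^2a(t)}{1+t^2\epsilon^2}.$$
Comparing the coefficients of $\epsilon^2$ gives $a(t)=t\,\partial_1G(0)+\frac12\partial_2^2G(0)$. So $a$ is affine, $g$ has constant curvature, and we are in case 2.
\end{proof}

The fields in cases 4 and 5, and in case 3 when $a$ is not constant, are neither closed nor co--closed.

We close with the two questions which remain open. The first is to list the compact manifolds occurring in case 5 of Theorem \ref{main1}. By Proposition \ref{auto} this is a problem about arbitrary non--decomposable Killing $(n-2)$--forms, and Remark \ref{sharp} shows that it has solutions outside cases 1--3 in every dimension.

The second concerns twistor forms of degree $p\ge2$ which are not Killing. The construction in case 3 of Theorem \ref{main2} extends to all degrees. Let $a$ be any function on a compact oriented Riemannian manifold $F^p$, and let $N$ be a sphere of revolution with height function $b$, such that $a+b>0$. For the product metric, $\vol_F$ is parallel and $db\wedge\vol_F$ is a closed twistor form. By conformal invariance, $(a+b)^{-p-1}\vol_F$ is a twistor form with non--zero twistor derivative for the metric $(a+b)^{-2}(g_F+g_N)$. A general classification will have to include these examples.

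\end{document}
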